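# Convergent normal forms for superattracting germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every dominant superattracting holomorphic germ, of any order and in any dimension, is holomorphically conjugated to a unique normal form, consisting of a polynomial map and finitely many power series in fewer variables. In dimension two we prove that the formal normal forms of Abate and Raissy converge, and we treat the four degenerate cases left out of their list. We also show that formally conjugated superattracting germs are holomorphically conjugated if they are dominant or two-dimensional, and that this fails for non-dominant germs in every dimension $n\ge3$.

## 0. Introduction

A normal form yields a holomorphic classification when two conditions are met: it is unique, and the formal change of coordinates producing it converges. The aim of this paper is to find normal forms with both properties for *superattracting* germs, that is, for germs of holomorphic self-maps of $\mathbb C^n$ fixing the origin and with vanishing differential there.

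In one variable the answer is Böttcher's theorem: if $a\neq0$ and $\mu\ge2$, the germ $az^\mu+O_{\mu+1}$ is holomorphically conjugated to $z^\mu$. Here $O_d$ denotes terms of order at least $d$.

In several variables a germ need not be conjugated to its first homogeneous term [HP]; a criterion for this to happen is given in [BEK]. Holomorphic classifications are available for *rigid* germs, by Favre [Fa] in dimension two and, in part, by Ruggiero [R] in higher dimension. For two-dimensional superattracting rigid germs the formal and holomorphic classifications agree. Rigidity, however, is a strong condition on the critical sets of all the iterates.

Without rigidity, the closest result we know is formal. Using the renormalization procedure of [WZP], Abate and Raissy [AR, Theorem 0.1] found unique formal normal forms for the two-dimensional germs $F=F_2+O_3$ whose quadratic term satisfies $\det\operatorname{Jac}F_2\not\equiv0$. Each depends on two power series in one variable. Up to linear conjugation, four non-zero quadratic terms are left out. For these, [AR, Proposition 0.2] gives only a partial normalization, which contains an arbitrary series in two variables. Convergence is not discussed there.

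Let us describe our approach. We denote by $\mathcal H^d$ the space of $n$-tuples of homogeneous polynomials of degree $d$ in $x=(x_1,\dots,x_n)$, and by $e_1,\dots,e_n$ the canonical basis of $\mathbb C^n$. We put $\widehat{\mathcal O}^n_O=\prod_{d\ge2}\mathcal H^d$ and $\widehat{\mathcal O}^n_I=I+\widehat{\mathcal O}^n_O$. Two maps $F$, $G$ are *strictly conjugated* if $G=\Phi^{-1}\circ F\circ\Phi$ with $\Phi\in\widehat{\mathcal O}^n_I$; as in [AR], uniqueness of normal forms refers to this relation. A map $F$ is *dominant* if $J_F=\det\operatorname{Jac}F$ is not identically zero, and then we set
$$\delta=\operatorname{ord}J_F .$$

The infinitesimal effect of a conjugation on $F\in\widehat{\mathcal O}^n_O$ is given by the operator
$$L_F(H)=H\circ F-\operatorname{Jac}F\cdot H .$$
The initial terms of degree $d$ of the elements of its image form, together with $0$, a subspace $W_d\subseteq\mathcal H^d$. A normal form is obtained by requiring the term of degree $d$ to lie in a complement $N_d$ of $W_d$. If $N_d$ is spanned by the monomials that are not leading monomials of elements of $W_d$, we get the *monomial normal form*. If $N_d$ is the orthogonal complement for the Fischer product, as in [AR], we get the *Fischer normal form*.

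The key observation is that multiplication by $\operatorname{Jac}F$ raises the order by at most $\delta$, whereas composition with $F$ at least doubles it. Hence in high degree normalizing amounts to dividing by the Jacobian matrix. On a ball of radius $r$ this division costs a factor $r^{-\delta}$, which is more than recovered by composing with a superattracting map. This leads to our main result.

**Theorem 0.1:** *Let $n\ge2$, and let $F\in\widehat{\mathcal O}^n_O$ be dominant. Then:*

*(i) $F$ has a unique monomial normal form $G$, and two dominant maps are strictly conjugated if and only if they have the same monomial normal form;*

*(ii) the space $\prod_dN_d$ containing $G$ is the direct sum of a finite-dimensional space of polynomial maps and of finitely many spaces*
$$x^Q\,\mathbb C[[x_l: l\in\Sigma]]\,e_j,\qquad 1\le\#\Sigma\le n-1,$$
*exactly $\delta$ of which have $\#\Sigma=n-1$;*

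*(iii) if $F$ converges then $G$ converges, and so does every $\Phi\in\widehat{\mathcal O}^n_I$ conjugating $F$ to $G$.*

Thus every dominant two-dimensional superattracting germ, whatever its first homogeneous term, is described up to holomorphic conjugation by a polynomial and $\delta$ convergent series in one variable. The main theorem of [AR] is the formal statement for $n=\delta=2$, with the Fischer complements. These complements, too, give convergent normal forms:

**Theorem 0.2:** *Let $F\in\widehat{\mathcal O}^2_O$ be dominant and convergent. Then its Fischer normal form is unique and convergent, and every $\Phi\in\widehat{\mathcal O}^2_I$ conjugating $F$ to it converges. In particular, each holomorphic germ covered by [AR, Theorem 0.1] is holomorphically conjugated to the normal form considered there.*

Both theorems apply to all dominant germs having one of the four degenerate quadratic terms. Under a generic condition on the cubic term we also compute the normal form in closed form.

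**Proposition 0.3:** *Let $F=F_2+O_3\in\widehat{\mathcal O}^2_O$, with $F_2$ as in one of the cases below. Let $c(z,w)$ be the cubic term of the component of $F$ with no quadratic term, and assume $c(0,1)\ne0$. Then $F$ is strictly conjugated, by a unique $\Phi$, to a unique map $G$ of the following form:*

*(i) if $F_2=(0,-z^2)$, then $G=\bigl(c+\psi_0(z)+w\psi_1(z),\,-z^2+\varphi(w)\bigr)$;*

*(ii) if $F_2=(0,zw)$, then $G=\bigl(c+\psi_0(z)+w\psi_1(z)+w^2\psi_2(z),\,zw\bigr)$;*

*(iii) if $F_2=(-z^2,0)$, then $G=\bigl(-z^2+\varphi(w),\,c+\psi_0(z)+w\psi_1(z)\bigr)$;*

*(iv) if $F_2=(z^2-zw,0)$, then $G=\bigl(z^2-zw,\,c+\psi_0(z)+w\psi_1(z)+w^2\psi_2(z)\bigr)$.*

*Here $\operatorname{ord}\varphi\ge3$ and $\operatorname{ord}\psi_j\ge4-j$. If $F$ converges, so do $\Phi$ and $G$.*

Finally, we compare the formal and holomorphic classifications, allowing a nilpotent linear part and dropping dominance.

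**Theorem 0.4:** *Let $F$ and $G$ be holomorphic germs of self-maps of $(\mathbb C^n,0)$ with nilpotent differential at the origin.*

*(i) If $F$ is dominant, every invertible formal transformation conjugating $F$ to $G$ converges.*

*(ii) If $n=2$ and $F$, $G$ are formally conjugated, then they are holomorphically conjugated.*

*(iii) For every $n\ge3$ there are non-dominant $F$, $G$, with vanishing differential, that are formally but not holomorphically conjugated.*

Several of our tools have earlier sources. The degree-by-degree construction of unique formal normal forms goes back to Belitskii [B], and was developed for maps in [WZP]. The new points here are the structure in high degree and the convergence. The estimates for monomial complements are those of the Grauert–Hironaka division theorem [Gr], applied to nonlinear equations for instance in [HM]. A different general convergence criterion for normal forms is due to Stolovitch [S]. The example in Theorem 0.4.(iii) is built from the classical ones of Osgood [O] and Gabrielov [Ga], which Shiota used in a similar way for left-right equivalence (see [K]).

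Section 1 contains the formal theory and Section 2 the convergence theorem. In Section 3 we prove Theorem 0.2 and Proposition 0.3, and in Section 4 we study non-dominant germs.

## 1. Renormalization

In this section we construct the normal forms and determine their shape in high degree.

We write $S=\mathbb C[x]=\bigoplus_d S_d$, so that $\mathcal H^d=(S_d)^n$. If $U$ is a formal series, or a tuple of formal series, then $U_d$ or $\{U\}_d$ is its homogeneous term of degree $d$, and $U^{[m]}=\sum_{d\le m}U_d$. The first non-vanishing homogeneous term is denoted by $\operatorname{in}U$, and its degree by $\operatorname{ord}U$.

**Definition 1.1:** For $F\in\widehat{\mathcal O}^n_O$ put
$$W_d(F)=\bigl\{\{L_F(H)\}_d \bigm| H\in\widehat{\mathcal O}^n_O,\ \operatorname{ord}L_F(H)\ge d\bigr\},$$
$$M_d(F)=\bigl\{\{\operatorname{Jac}F\cdot H\}_d \bigm| H\in\mathbb C[[x]]^n,\ \operatorname{ord}(\operatorname{Jac}F\cdot H)\ge d\bigr\}.$$
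These are subspaces of $\mathcal H^d$, and $M(F)=\bigoplus_dM_d(F)$ is a graded $S$-submodule of $S^n$.

**Lemma 1.1:** *The spaces $W_d(F)$, $M_d(F)$ and the order of $J_F$ are invariant under strict conjugation.*

*Proof:* Let $\Phi\circ G=F\circ\Phi$ with $\Phi\in\widehat{\mathcal O}^n_I$, and put $B=(\operatorname{Jac}\Phi)\circ G=I+O_1$. Differentiating we get
$$B\cdot\operatorname{Jac}G=\bigl((\operatorname{Jac}F)\circ\Phi\bigr)\cdot\operatorname{Jac}\Phi,$$
so $\operatorname{ord}J_G=\operatorname{ord}J_F$. The map $H\mapsto\Phi^*H=(\operatorname{Jac}\Phi)^{-1}\cdot(H\circ\Phi)$ is a bijection preserving the order, and
$$\operatorname{Jac}G\cdot\Phi^*H=B^{-1}\cdot\bigl((\operatorname{Jac}F\cdot H)\circ\Phi\bigr),\qquad L_G(\Phi^*H)=B^{-1}\cdot\bigl(L_F(H)\circ\Phi\bigr).\tag{1.1}$$
The assertion follows because $U\mapsto B^{-1}\cdot(U\circ\Phi)$ preserves initial terms. ∎

Recall that every $\Phi\in\widehat{\mathcal O}^n_I$ is the time-one map $\exp X$ of a unique formal vector field $X\in\widehat{\mathcal O}^n_O$. The coefficients of $\exp tX$ are polynomials in $t$, and $\operatorname{ord}(\Phi-I)=\operatorname{ord}X$.

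**Lemma 1.2:** *Let $F$, $X\in\widehat{\mathcal O}^n_O$ and $\Phi=\exp X$. If $\operatorname{ord}L_F(X)\ge d$ then*
$$\Phi^{-1}\circ F\circ\Phi=F-\{L_F(X)\}_d+O_{d+1}.$$
*In particular, if $G\ne F$ is strictly conjugated to $F$ and $d=\operatorname{ord}(G-F)$, then $G_d-F_d\in W_d(F)$.*

*Proof:* Put $\Phi_t=\exp tX$ and $G^t=\Phi_{-t}\circ F\circ\Phi_t$. Then $\partial_tG^t=-L_{G^t}(X)$. Since $\Phi_t^*X=X$, formula (1.1) gives $L_{G^t}(X)=\{L_F(X)\}_d+O_{d+1}$, and it suffices to integrate from $0$ to $1$. For the last assertion apply the formula with $d=\operatorname{ord}L_F(X)$. ∎

The next lemma is where dominance enters.

**Lemma 1.3:** *Let $F\in\widehat{\mathcal O}^n_O$ be dominant, and let $H\in\mathbb C[[x]]^n$ be non-zero. Then:*

*(i) $\operatorname{ord}(\operatorname{Jac}F\cdot H)\le\operatorname{ord}H+\delta$;*

*(ii) if $\operatorname{ord}H>\delta$ then $\operatorname{in}L_F(H)=-\operatorname{in}(\operatorname{Jac}F\cdot H)$;*

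*(iii) $M_d(F)\subseteq W_d(F)$ for $d>2\delta$, with equality for all large $d$.*

*Proof:* Multiplying $\operatorname{Jac}F\cdot H$ by the adjugate matrix we obtain $J_FH$, and (i) follows. If $\operatorname{ord}H>\delta$ then
$$\operatorname{ord}(H\circ F)\ge2\operatorname{ord}H>\operatorname{ord}H+\delta,$$
and (ii) follows from (i). If $\operatorname{Jac}F\cdot H$ has order $d>2\delta$ then $\operatorname{ord}H>\delta\geq1$, so (ii) gives the inclusion in (iii).

Now put $V_d=\{H\in\widehat{\mathcal O}^n_O\mid\operatorname{ord}L_F(H)\ge d\}$. The spaces $\{H^{[\delta]}\mid H\in V_d\}$ are finite-dimensional and decrease with $d$, so they stabilize. For $d$ large and $H\in V_d$ there is thus $H'\in V_{d+1}$ with $\operatorname{ord}(H-H')>\delta$. Then $\{L_F(H)\}_d=\{L_F(H-H')\}_d$, which belongs to $M_d(F)$ by (ii). ∎

**Definition 1.2:** Choose for each $d\ge2$ a complement $N_d$ of $W_d(F)$ in $\mathcal H^d$. A *normal form* of $F$ with respect to $(N_d)$ is a map $G$ strictly conjugated to $F$ and such that $G_d\in N_d$ for all $d\ge2$. We shall use two choices.

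(a) Order the monomials $x^Qe_j$ of a given degree by the lexicographic order of $(j,q_1,\dots,q_n)$; any other fixed ordering of the indices $j$ works equally well. The *leading monomial* of a non-zero $U\in\mathcal H^d$ is the first monomial appearing in $U$. The *monomial complement* of a subspace is the span of the monomials that are not leading monomials of its elements.

(b) The *Fischer product* [Fi] on $\mathcal H^d$ is the Hermitian product for which the monomials are orthogonal and $x^Qe_j$ has squared norm $q_1!\cdots q_n!/d!$. The *Fischer complement* of a subspace is its orthogonal complement.

**Theorem 1.4:** *A dominant $F\in\widehat{\mathcal O}^n_O$ has a unique normal form with respect to any choice of complements.*

*Proof:* Suppose that $F^{(d)}$ is strictly conjugated to $F$ and that its terms of degree less than $d$ lie in the chosen complements. Write $\{F^{(d)}\}_d=U+R$ with $U\in W_d(F)=W_d(F^{(d)})$ and $R\in N_d$. Choose $X^{(d)}$ with $L_{F^{(d)}}(X^{(d)})=U+O_{d+1}$. By Lemma 1.2, conjugating by $\exp X^{(d)}$ replaces the term of degree $d$ by $R$ and preserves the previous ones.

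For $d$ large we have $U\in M_d(F)$, and Lemma 1.3 allows us to take $\operatorname{ord}X^{(d)}\ge d-\delta$. So the composition of all these transformations converges formally, and gives a normal form.

If $G\neq G'$ were two normal forms and $d=\operatorname{ord}(G'-G)$, Lemmas 1.1 and 1.2 would give $G'_d-G_d\in W_d(F)\cap N_d=\{0\}$, a contradiction. ∎

The monomial complements depend only on the spaces $W_d(F)$, so Theorem 0.1.(i) follows from Lemma 1.1 and Theorem 1.4.

*Proof of Theorem 0.1.(ii):* The set of leading monomials of homogeneous elements of $M(F)$ is stable under multiplication by the variables. By Dickson's lemma it consists of the multiples of finitely many monomials $E_1,\dots,E_s$. Choose $b$ larger than all the exponents in the $E_i$, and such that $W_d(F)=M_d(F)$ for $d\ge b$.

Given $Q$, put $q'_l=\min(q_l,b)$ and $\Sigma=\{l\mid q'_l=b\}$. Then $x^Qe_j$ is a multiple of some $E_i$ if and only if $x^{Q'}e_j$ is. Therefore the monomials in $\prod_d N_d$ are, up to finitely many, those of a finite direct sum of spaces $x^{Q'}\mathbb C[[x_l:l\in\Sigma]]e_j$ with $\Sigma\neq\emptyset$.

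To count these spaces, consider the module $\mathcal C=\mathbb C[[x]]^n/\operatorname{Jac}F\cdot\mathbb C[[x]]^n$. If $\mathfrak m$ is the maximal ideal, then $\mathfrak m^d\mathcal C/\mathfrak m^{d+1}\mathcal C\cong\mathcal H^d/M_d(F)$. The support of $\mathcal C$ is the hypersurface $J_F=0$. If $p$ is an irreducible factor of $J_F$, the Smith normal form over the discrete valuation ring $\mathbb C[[x]]_{(p)}$ shows that the length of $\mathcal C_{(p)}$ is the exponent of $p$ in $J_F$. By the associativity formula [M, Theorem 14.7], the multiplicity of $\mathcal C$ is
$$\sum_p\operatorname{length}(\mathcal C_{(p)})\operatorname{ord}p=\delta .$$
Hence $\dim N_d\sim\delta\,d^{n-2}/(n-2)!$. A space with $\#\Sigma=t$ contributes asymptotically $d^{t-1}/(t-1)!$ to $\dim N_d$. So $t\le n-1$ always, and $t=n-1$ occurs exactly $\delta$ times. ∎

**Remark 1.1:** Suppose that $F=F_\mu+O_{\mu+1}$ with $\det\operatorname{Jac}F_\mu\not\equiv0$. If $H$ has order $k\ge2$ then $\mu k>k+\mu-1$, and so $\operatorname{in}L_F(H)=-\operatorname{Jac}F_\mu\cdot H_k$. Thus
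$$W_d(F)=\operatorname{Jac}F_\mu\cdot\mathcal H^{d-\mu+1}\quad\text{for } d>\mu,$$
and $W_d(F)=\{0\}$ for $d\le\mu$. Moreover $L_F$ is injective, so the normalizing transformation is unique by Lemma 1.2. When $n=\mu=2$, the Fischer normal form is therefore exactly the normal form of [AR, Theorem 0.1].

## 2. Convergence

We now show that the normalization converges as soon as the complements allow a division with bounds independent of the degree. The letter $C$ will denote positive constants that may change from line to line.

**Definition 2.1:** Let $|f|_1$ be the sum of the moduli of the coefficients of $f$. A *multiplicative norm* is a family of norms $|\cdot|$ on the spaces $S_d$ such that $|fg|\le|f|\,|g|$ and, for some $C_0\ge1$,
$$C_0^{-d}|f|_1\le|f|\le C_0^d|f|_1\qquad\text{for all } f\in S_d .$$
The norm of a tuple is the sum of the norms of its components. For a formal series, or a tuple of series, we put $\|U\|_r=\sum_d|U_d|r^d$.

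The norms $\|\cdot\|_r$ are submultiplicative, and $U$ converges if and only if $\|U\|_r<\infty$ for some $r>0$. If $U$ converges and $\operatorname{ord}U\geq k$, then $\|U\|_r\le Cr^k$ for small $r$. Expanding in monomials we also get, when $G(0)=0$,
$$\|H\circ G\|_r\le\|H\|_{C_0\|G\|_r}.\tag{2.1}$$

**Definition 2.2:** Let $M\subseteq S^n$ be a graded submodule. A sequence of subspaces $N_d\subseteq\mathcal H^d$ is *tame* for $M$ if there are a multiplicative norm, non-zero homogeneous elements $P_1,\dots,P_s\in M$ of degrees $k_1,\dots,k_s$, and constants $C$, $d_0$ with the following property. For every $d\ge d_0$ we have $\mathcal H^d=M_d\oplus N_d$, and every $U\in\mathcal H^d$ can be written as
$$U=\sum_ia_iP_i+R,\qquad a_i\in S_{d-k_i},\quad R\in N_d,\quad|R|+\sum_i|a_i|\le C|U|.\tag{2.2}$$

**Lemma 2.1:** *The monomial complements of the spaces $M_d$ are tame for $M$.*

*Proof:* By Dickson's lemma we can choose homogeneous $P_1,\dots,P_s\in M$ whose leading monomials $E_1,\dots,E_s$ appear with coefficient $1$ and generate all leading monomials of $M$. Fix an integer $b>\max k_i$, and give $x^Qe_j$ the weight
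$$\varepsilon^{\,jb^n+q_1b^{n-1}+\cdots+q_n}.$$
Let $|\cdot|'$ be the corresponding weighted $\ell^1$ norm. On monomials of degree $k_i$ the exponent of $\varepsilon$ is strictly increasing in our order. So for $\varepsilon>0$ small we have $|P_i-E_i|'\le\frac12|E_i|'$ for all $i$.

Omitting the factor $\varepsilon^{jb^n}$ we obtain a multiplicative norm $|\cdot|$. On $\mathcal H^d$ it is equivalent to $|\cdot|'$, uniformly in $d$.

Distributing the monomials of $U\in\mathcal H^d$, write $U=\sum a_iE_i+R$ with $R\in N_d$ and $\sum|a_i||E_i|'+|R|'=|U|'$. Then
$$U=\sum a_iP_i+R+U',\qquad |U'|'\le\tfrac12|U|'.$$
Repeating the argument on $U'$ and summing a geometric series we get (2.2). ∎

**Lemma 2.2:** *Let $F\in\widehat{\mathcal O}^n_O$ be dominant and convergent, and let $(N_d)$ be tame for $M(F)$. There are $C_1$, $r_1>0$ with the following property. If $H\in\mathbb C[[x]]^n$ and $R\in\prod_{d\ge d_0}N_d$ are such that $U=R-\operatorname{Jac}F\cdot H$ has order at least $d_0$, then*
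$$\|R^{[m]}\|_r+r^\delta\|H^{[m-\delta]}\|_r\le C_1\|U^{[m]}\|_r$$
*for all $m$ and all $0<r\le r_1$.*

*Proof:* First observe that
$$\operatorname{ord}U>m\quad\Longrightarrow\quad\operatorname{ord}R>m\ \text{ and }\ \operatorname{ord}H>m-\delta.\tag{2.3}$$
Indeed, if $d=\operatorname{ord}R\le m$ then $R_d=\operatorname{in}(\operatorname{Jac}F\cdot H)\in M_d(F)\cap N_d$, which is impossible. So both $R$ and $\operatorname{Jac}F\cdot H$ have order greater than $m$, and Lemma 1.3.(i) applies.

Choose polynomial maps $T_i$ with $\operatorname{in}(\operatorname{Jac}F\cdot T_i)=P_i$. By Lemma 1.3.(i) we have $\operatorname{ord}T_i\ge k_i-\delta$. Hence, for small $r$,
$$\|T_i\|_r\le Cr^{k_i-\delta},\qquad\|P_i-\operatorname{Jac}F\cdot T_i\|_r\le Cr^{k_i+1}.$$

Let $V$ have order at least $d_0$ and finite norm. Applying (2.2) in each degree we get
$$V=\sum a_iP_i+R',\qquad \|R'\|_r+\sum r^{k_i}\|a_i\|_r\le C\|V\|_r .$$
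Put $H'=-\sum a_iT_i$ and $V'=\sum a_i(P_i-\operatorname{Jac}F\cdot T_i)$. Then $V=R'-\operatorname{Jac}F\cdot H'+V'$, with $\operatorname{ord}V'>\operatorname{ord}V$ and
$$\|R'\|_r+r^\delta\|H'\|_r\le C\|V\|_r,\qquad\|V'\|_r\le Cr\|V\|_r.$$
If $Cr\le\frac12$ we can iterate, obtaining
$$V=R''-\operatorname{Jac}F\cdot H'',\qquad R''\in\prod_{d\ge d_0}N_d,\qquad\|R''\|_r+r^\delta\|H''\|_r\le C_1\|V\|_r .$$

Now take $V=U^{[m]}$ and apply (2.3) to $R-R''$ and $H-H''$. We find $R^{[m]}=(R'')^{[m]}$ and $H^{[m-\delta]}=(H'')^{[m-\delta]}$, and the estimate follows. ∎

We can now prove the convergence theorem.

**Theorem 2.3:** *Let $F\in\widehat{\mathcal O}^n_O$ be dominant and convergent, and let $(N_d)$ be tame for $M(F)$. Suppose that $\Phi\in\widehat{\mathcal O}^n_I$ is such that $G=\Phi^{-1}\circ F\circ\Phi$ satisfies $G_d\in N_d$ for all large $d$. Then $\Phi$ and $G$ converge.*

*Proof:* Fix $k\ge\max(d_0,2\delta+2)$ such that $G_d\in N_d$ for $d\ge k$. Conjugating $F$ by the polynomial map $\Phi^{[k]}$ changes neither $M(F)$ nor $\delta$. So we may assume that $\Phi=I+H$ with $\operatorname{ord}H>k$. Then
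$$F=F^{[k-1]}+Z,\qquad G=F^{[k-1]}+R,$$
where $Z=O_k$ converges and $R\in\prod_{d\ge k}N_d$.

Put $\Theta(x,y)=F(x+y)-F(x)-\operatorname{Jac}F(x)\cdot y$. This is a convergent series whose terms all have degree at least two in $y$. The equation $F\circ\Phi=\Phi\circ G$ becomes
$$U:=R-\operatorname{Jac}F\cdot H=Z+\Theta(x,H)-H\circ G.\tag{2.4}$$
We claim that, if $r$ is small enough,
$$\|U^{[m]}\|_r\le r^{k-1}\qquad\text{for all } m.\tag{2.5}$$
By Lemma 2.2 this implies that $\|R\|_r$ and $\|H\|_r$ are finite, which proves the theorem.

Since $\operatorname{ord}U\ge k$, (2.5) holds for $m<k$. Let $m\ge k$ and assume it for $m-1$. Put
$$\tilde H=H^{[m-1-\delta]},\qquad \tilde G=F^{[k-1]}+R^{[m-1]}.$$
Lemma 2.2 gives
$$\|\tilde H\|_r\le C_1r^{k-1-\delta},\qquad\|\tilde G\|_r\le Cr^2.$$
Here and below the constants are independent of $m$ and $r$.

The order of $H-\tilde H$ is at least $m-\delta$, and is also greater than $k$. Hence both $\Theta(x,H)-\Theta(x,\tilde H)$ and $(H-\tilde H)\circ G$ have order at least $m-\delta+k>m$. Moreover $\tilde H\circ G-\tilde H\circ\tilde G$ has order greater than $m$, because $G-\tilde G=O_m$ and $\tilde H=O_2$. Therefore (2.4) yields
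$$\|U^{[m]}\|_r\le\|Z\|_r+\|\Theta(x,\tilde H)\|_r+\|\tilde H\circ\tilde G\|_r.$$

The first summand is at most $Cr^k$. Since $k\ge2\delta+2$, the second satisfies
$$\|\Theta(x,\tilde H)\|_r\le C\|\tilde H\|_r^2\le Cr^{2(k-1-\delta)}\le Cr^k .$$
For the third, (2.1) and $\operatorname{ord}\tilde H\geq k$ give, for small $r$,
$$\|\tilde H\circ\tilde G\|_r\le\|\tilde H\|_{Cr^2}\le(Cr)^k\|\tilde H\|_r\le C'r^k.$$
Thus $\|U^{[m]}\|_r\le C''r^k$ with $C''$ independent of $m$ and $r$. Choosing $r\le1/C''$ from the start, we obtain (2.5). ∎

Since $W_d(F)=M_d(F)$ for large $d$, Theorem 0.1.(iii) follows from Lemma 2.1 and Theorem 2.3.

*Proof of Theorem 0.4.(i):* Let $G=\Phi^{-1}\circ F\circ\Phi$. The $n$-th iterates of $F$ and $G$ are dominant, have vanishing differential, and are conjugated by $\Phi$. So we may assume that $F$, $G\in\widehat{\mathcal O}^n_O$. After a linear conjugation of $F$ we may also assume that $\Phi\in\widehat{\mathcal O}^n_I$.

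Let $\Psi\in\widehat{\mathcal O}^n_I$ conjugate $G$ to its monomial normal form. Then $\Phi\circ\Psi$ conjugates $F$ to its monomial normal form. By Theorem 2.3 both $\Psi$ and $\Phi\circ\Psi$ converge, and hence so does $\Phi$. ∎

**Remark 2.1:** Nilpotency cannot be weakened to contraction. The dominant germs $(z/2,zw)$ and $(z/2,zw+z^2)$ are conjugated by $(z,w+h(z))$, where $h(z/2)=zh(z)+z^2$. The coefficients of $h$ satisfy $h_2=4$ and $h_k=2^kh_{k-1}$ for $k\geq 3$, so $h$ diverges.

## 3. Germs in dimension two

In this section $n=2$ and $x=(z,w)$. Theorem 0.2 is a consequence of Theorems 1.4 and 2.3, Lemma 1.3.(iii), Remark 1.1 and the following result. Its proof uses the supremum norm on a ball that has been flattened along the tangent cone of the critical set.

**Proposition 3.1:** *If $F\in\widehat{\mathcal O}^2_O$ is dominant, the Fischer complements of the spaces $M_d(F)$ are tame for $M(F)$.*

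*Proof:* Put $M=M(F)$ and $J=\operatorname{in}J_F$. Using the adjugate matrix we see that $Je_1$, $Je_2\in M$. Choose orthonormal bases $(u_i,v_i)$ of $\mathbb C^2$, for $i=1,\dots,\nu$, with dual coordinates $(\xi_i,\eta_i)$, so that the lines $\mathbb Cu_i$ are distinct and $J$ is a constant multiple of $\prod_i\eta_i^{\delta_i}$. All constants below are independent of $d$.

*The norm.* Since $|\xi_l(u_i)|<1$ for $l\ne i$, there are $\varepsilon$, $\kappa\in(0,1)$ such that $|\xi_l(u_i)|+\varepsilon\le\kappa$ for $l\ne i$. Put
$$K=\{x\in\mathbb C^2\mid\|x\|\le2,\ |\xi_i(x)|\le1\text{ for all }i\},\qquad|f|=\max_K|f|.$$
The set $K$ contains the unit ball, so this is a multiplicative norm. It also contains the bidiscs $\{|\xi_i|\le1,\ |\eta_i|\le\varepsilon\}$, and on the $i$-th bidisc $|\xi_l|\le\kappa$ for $l\ne i$.

Every point of $K$ either satisfies $|\eta_i|\ge\varepsilon$ or lies in the $i$-th bidisc. The maximum principle in the variable $\eta_i$ then gives $|f|\le\varepsilon^{-1}|\eta_if|$. Hence
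$$|f|\le C|Jf|\tag{3.1}$$
for every homogeneous polynomial $f$.

*Interpolation.* Let $A=\prod_i\mathbb C[t]/(t^{\delta_i})$. We write its elements as $y=(\sum_{j<\delta_i}y_{ij}t^j)_i$, and endow it with the standard Hermitian product in the coordinates $y_{ij}$. Define a ring homomorphism $\pi\colon S\to A$ and, for $d\ge\delta$, linear maps $\sigma_d\colon A\to S_d$ by
$$\pi(f)=\bigl(f(u_i+tv_i)\bigr)_i,\qquad\sigma_d(y)=\sum_{i,j}y_{ij}\,\xi_i^{d-j}\eta_i^j.$$
The kernel of $\pi$ on $S_d$ is $JS_{d-\delta}$. The definition of $K$ and the Cauchy estimates on the discs $\{u_i+tv_i\mid|t|\le\varepsilon\}$ give
$$\|\pi f\|\le C|f|,\qquad|\sigma_dy|\le C\|y\|,\qquad\|\pi\sigma_dy-y\|\le C\kappa^d\|y\|.\tag{3.2}$$
In particular, for large $d$ the maps $\pi\colon S_d\to A$ have uniformly bounded right inverses. We let $\pi$ and $\sigma_d$ act on pairs componentwise.

Let $P_1,\dots,P_s$ be homogeneous generators of $M$, including $Je_1$ and $Je_2$. Let $V\subseteq A^2$ be the $A$-submodule generated by the $\pi P_h$, so that $\pi(M)\subseteq V$.

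Conversely, let $d$ be large and let $U\in\mathcal H^d$ satisfy $\pi U\in V$. Write $\pi U=\sum\alpha_h\pi P_h$ with $\|\alpha_h\|\le C|U|$, and lift each $\alpha_h$ to $a_h\in S_{d-k_h}$ with $|a_h|\le C|U|$. Then $U-\sum a_hP_h=JU'$, and $|U'|\le C|U|$ by (3.1). So $U$ is a combination of the $P_h$ with coefficients bounded by $C|U|$.

It therefore suffices to find, for every $U\in\mathcal H^d$ with $d$ large, an $R\in M_d^\perp$ such that $\pi(U-R)\in V$ and $|R|\le C|U|$.

*The orthogonal complement.* The Fischer product on $S_d$ is invariant under unitary changes of variables. So for each $i$ the monomials $\xi_i^{d-j}\eta_i^j$ are orthogonal, with squared norms $\binom dj^{-1}$. Let $D_d$ be the automorphism of the vector space $A^2$ multiplying $y_{ij}$ by $\binom dj$. Then
$$\langle U,\sigma_dD_dy\rangle=\langle\pi U,y\rangle_{A^2}\qquad\text{for } U\in\mathcal H^d,\ y\in A^2 .$$
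Putting $Y_d=D_d(V^\perp)$, we obtain $\sigma_d(Y_d)\subseteq M_d^\perp$.

Grade $A^2$ by the powers of $t$, and let $Y$ be the span of the top-degree terms of the elements of $V^\perp$. Choose a basis of $V^\perp$ whose top-degree terms form a basis of $Y$. Since $\binom dj/\binom dl\to0$ for $j<l$, we see that $Y_d\to Y$ in the Grassmannian as $d\to\infty$.

We claim that $V\cap Y=\{0\}$. Otherwise take $0\ne v\in V\cap Y$, and let $v'$ be its lowest-degree term. As $Y$ is graded, $v'$ is the top-degree term of some $y\in V^\perp$. But then $0=\langle v,y\rangle=\|v'\|^2$, a contradiction. Since $\dim Y=\dim V^\perp$, it follows that $A^2=V\oplus Y$.

By (3.2), $\pi\sigma_d(Y_d)\to Y$ as well. Thus for large $d$ we have $A^2=V\oplus\pi\sigma_d(Y_d)$, with uniformly bounded projections. Given $U\in\mathcal H^d$, we find $y\in Y_d$ with $\pi U-\pi\sigma_dy\in V$ and $\|y\|\le C|U|$. Then $R=\sigma_dy$ is as required. ∎

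We now turn to the degenerate quadratic terms.

*Proof of Proposition 0.3:* Write $F_2=q\,e_a$ and let $e_b$ be the other basis vector, so that $c$ is the $b$-th component of $F_3$. We order the monomials by putting those in the $b$-th component first. Within a component, the leading monomial is the one with the highest power of $w$.

The homogeneous solutions of $\nabla q\cdot H=0$ are the multiples of a single vector $Z$. We put $\Gamma=\nabla c\cdot Z$ and $\gamma=\deg\Gamma$.

• *Cases* (i) *and* (iii). Here $q=-z^2$, $Z=(0,1)$, $\Gamma=c_w$ and $\gamma=2$. Moreover $\nabla q\cdot\mathcal H^{d-1}=zS_{d-1}$.

• *Case* (ii). Here $q=zw$, $Z=(z,-w)$, $\Gamma=zc_z-wc_w$ and $\gamma=3$. Moreover $\nabla q\cdot\mathcal H^{d-1}=S_d$.

• *Case* (iv). Here $q=z^2-zw$, $Z=(-z,w-2z)$, $\Gamma=-zc_z+(w-2z)c_w$ and $\gamma=3$. Again $\nabla q\cdot\mathcal H^{d-1}=S_d$.

In all cases $\Gamma(0,1)=\pm3c(0,1)\ne0$, and the degree of $q^2$ in $w$ is less than $\gamma$. The cubic term of $J_F$ is a non-zero multiple of $z^{3-\gamma}\Gamma$, so $F$ is dominant with $\delta=3$.

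Let $H$ have order $k\ge2$. If $\nabla q\cdot H_k\ne0$, then
$$\operatorname{in}L_F(H)=-(\nabla q\cdot H_k)e_a .$$
Otherwise $H_k=hZ$ with $0\ne h\in S_{k+2-\gamma}$. Then $L_F(H)=O_{k+2}$, and the $b$-th component of $\{L_F(H)\}_{k+2}$ is
$$-h\Gamma+\lambda q^2 .$$
Here $\lambda$ is a constant coming from $H\circ F$: it is the $b$-th component of $H_2(e_a)$ if $k=2$, and it is zero if $k\ge3$. This polynomial is not zero, and its leading monomial is $w^\gamma$ times that of $h$.

It follows that $L_F$ is injective and $W_2(F)=\{0\}$. The leading monomials of $W_d(F)$ are those of $(\nabla q\cdot\mathcal H^{d-1})e_a$ for $d\ge3$, together with those of $w^\gamma S_{d-\gamma}e_b$ for $d\ge4$. The remaining monomials are exactly the ones allowed in the statement. Since $W_3(F)\subseteq S_3e_a$, the normalization does not change $c$.

So the maps in the statement are the monomial normal forms, and Theorem 0.1 applies. The transformation $\Phi$ is unique by Lemma 1.2 and the injectivity of $L_F$. ∎

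## 4. Non-dominant germs

In this section we complete the proof of Theorem 0.4. We shall use Artin's approximation theorem [Ar]: if a finite system of convergent equations $\mathcal E(x,y)=0$ has a formal solution $\hat y(x)$ with $\hat y(0)=0$, then it has convergent solutions agreeing with $\hat y$ up to any prescribed order.

We first need two ways of correcting a change of coordinates in the plane. The first is a form of Tougeron's implicit function argument [T].

**Lemma 4.1:** *Let $v\in\mathbb C\{z,w\}$ be irreducible, let $\eta\colon(\mathbb C,0)\to(\mathbb C^2,0)$ be the normalization of the curve $v=0$, and let $g\ne0$ be a convergent multiple of $v$. Then there is $N\geq 2$ such that:*

*(i) for every $k>N$ and every formal series $\tau(t)=t+O_{k+N+1}$ there is a formal $\Psi=I+O_k$ with $g\circ\Psi=\tau\circ g$ and $v\circ\Psi\in(v)$;*

*(ii) for every convergent series $\tau(t)=t+O_N$ there is a convergent $\Psi=I+O_2$ with $g\circ\Psi=g$ and $\Psi\circ\eta=\eta\circ\tau$.*

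*Proof:* (i) Near the origin $g$ vanishes on its critical set. By the Nullstellensatz, for $N$ large there is a convergent $X$ with $\nabla g\cdot X=g^N$. We look for $\Psi=I+sg^kX$, with $s$ an unknown series. By Taylor's formula,
$$g\circ\Psi=g+sg^{k+N}+s^2g^{2k}B(x,s)$$
with $B$ convergent. Writing $\tau(t)=t+t^{k+N+1}\rho(t)$, we must solve
$$s+s^2g^{k-N}B(x,s)=g\,\rho(g).$$
The formal implicit function theorem gives a solution. Since $\Psi\equiv I$ modulo $v$, we have $v\circ\Psi\in(v)$.

(ii) Write $g=v^mg_1$ with $v\nmid g_1$. The vector field $Y=v^{1-m}(g_w,-g_z)$ is holomorphic and annihilates $g$. Along the curve it equals $mg_1(v_w,-v_z)$, so it is tangent to the curve and not identically zero there. After multiplying $Y$ by a suitable function we may assume that $Y(0)=0$ and $Y\circ\eta=y\,\eta'$, where $y\not\equiv0$ is holomorphic and $y(0)=0$.

Let $\phi^s$ be the flow of $Y$ and $\chi^s$ the flow of $y\,\partial_t$, so that $\phi^s\circ\eta=\eta\circ\chi^s$. The Lie series shows that
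$$\chi^s(t)=t+y(t)E(t,s),\qquad E(t,s)=s+O(s^2),$$
with $E$ holomorphic. If $N>\operatorname{ord}y$, the implicit function theorem gives a convergent $s(t)$, of order at least $N-\operatorname{ord}y$, such that $\chi^{s(t)}(t)=\tau(t)$.

Every convergent series of sufficiently high order is the restriction of a holomorphic function to the curve, by the finiteness of the conductor. So for $N$ large $s=\tilde s\circ\eta$, with $\tilde s$ holomorphic and $\tilde s(0)=0$. Then $\Psi(x)=\phi^{\tilde s(x)}(x)$ is as required. ∎

*Proof of Theorem 0.4.(ii):* Let $F\circ\hat\Phi=\hat\Phi\circ G$ with $\hat\Phi$ formal and invertible. By part (i) we may assume that $F$ and $G$ have generic rank one, the case $F\equiv0$ being trivial.

Take a line through the origin on which $F$ is not constant. Its image is an irreducible curve germ $u=0$, with $u$ irreducible. By the rank theorem $u\circ F$ vanishes on an open set, and hence identically.

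Let $\gamma$ be the normalization of this curve, and choose $\alpha$, $\beta\in\mathbb C\{z,w\}$ with $t=(\alpha\circ\gamma)/(\beta\circ\gamma)$. The function $f=(\alpha\circ F)/(\beta\circ F)$ is bounded, hence holomorphic, and $F=\gamma\circ f$. In the same way $G=\eta\circ g$, where $\eta$ normalizes an irreducible curve $v=0$.

The formal series $h$ such that $h\circ G=0$ are the multiples of $v$. Therefore $u\circ\hat\Phi\in(v)$. Any invertible $\Phi$ with $u\circ\Phi\in(v)$ lifts to the normalizations:
$$\Phi\circ\eta=\gamma\circ\theta_\Phi,\qquad\theta_\Phi=\frac{\alpha\circ\Phi\circ\eta}{\beta\circ\Phi\circ\eta}.$$
The series $\theta_\Phi$ is invertible, and it converges if $\Phi$ does. Each of its jets is determined by a sufficiently high jet of $\Phi$. Moreover
$$F\circ\Phi=\Phi\circ G\quad\Longleftrightarrow\quad f\circ\Phi=\theta_\Phi\circ g.\tag{4.1}$$
Put $\hat\theta=\theta_{\hat\Phi}$. There are two cases.

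• *Case $g\circ\eta\not\equiv0$.* Put $a=f\circ\gamma$ and $b=g\circ\eta$. By (4.1), $a\circ\hat\theta=\hat\theta\circ b$. Since $F\circ F\circ\gamma=\gamma\circ a\circ a$ and $F\circ F=O_2$, we have $a'(0)=0$. So $\hat\theta$ converges, by part (i) in dimension one.

Apply Artin's theorem to the equations
$$u\circ\Phi=ev,\qquad f\circ\Phi=\hat\theta\circ g$$
in the unknowns $\Phi$ and $e$. We get a convergent invertible solution $\Phi$ such that $\theta_\Phi$ and $\hat\theta$ have the same linear term. Now
$$a\circ\theta_\Phi=f\circ\Phi\circ\eta=\hat\theta\circ b=a\circ\hat\theta .$$
As $a$ is not constant, this forces $\theta_\Phi=\hat\theta$. By (4.1), $\Phi$ conjugates $F$ to $G$.

• *Case $g\circ\eta\equiv0$.* Now $g$ is a multiple of $v$. Let $\theta$ be a truncation of $\hat\theta$ of high order, and let $\Psi$ be given by Lemma 4.1.(i) for $\tau=\hat\theta^{-1}\circ\theta$. Then $\hat\Phi\circ\Psi$ is a formal solution of
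$$u\circ\Phi\in(v),\qquad f\circ\Phi=\theta\circ g,$$
and it agrees with $\hat\Phi$ up to an order as high as we please. Artin's theorem gives a convergent solution $\Phi_1$ with the same property. In particular we can arrange that $\theta_{\Phi_1}^{-1}\circ\theta=t+O_N$.

Let $\Psi_1$ be given by Lemma 4.1.(ii) for this series, and put $\Phi=\Phi_1\circ\Psi_1$. Then $\Phi\circ\eta=\gamma\circ\theta$ and $f\circ\Phi=\theta\circ g$. By (4.1), $\Phi$ conjugates $F$ to $G$. ∎

*Proof of Theorem 0.4.(iii):* Let $\omega(s,t)=(s,st,ste^t)$ be Osgood's map. If $h\in\mathbb C[[x_1,x_2,x_3]]$ then
$$h\circ\omega=\sum_ds^dh_d(1,t,te^t).$$
Since $e^t$ is transcendental over $\mathbb C(t)$, $h\circ\omega=0$ implies $h=0$. Gabrielov's series
$$\hat g=\sum_{k\ge1}k!\Bigl(x_1^kx_3-\sum_{i=0}^k\frac{x_1^{k-i}x_2^{i+1}}{i!}\Bigr)$$
diverges, whereas
$$\hat g\circ\omega=\sum_{k\ge1}\sum_{i>k}\frac{k!}{i!}\,s^{k+1}t^{i+1}$$
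converges. Put
$$F(x)=\bigl(\omega(x_1^2,x_2^2),0,\dots,0\bigr),\qquad\hat\Psi=I+\hat g\,e_3,\qquad G=\hat\Psi\circ F.$$
Then $F$ and $G$ are convergent and have vanishing differential. Since $F$ depends only on $x_1$ and $x_2$, which $\hat\Psi$ preserves, we have $G=\hat\Psi\circ F\circ\hat\Psi^{-1}$.

Every invertible formal $\Phi$ with $\Phi\circ F=G\circ\Phi$ is of the form $\hat\Psi\circ\Theta$, where $\Theta$ commutes with $F$. We shall show that $\Theta$ is the identity on $\mathbb C^3\times\{0\}$. This implies that $\Phi$ diverges.

The first two components $\alpha$, $\beta$ of $\Theta$ satisfy $\alpha\circ F=\alpha^2$ and $\beta\circ F=\alpha^2\beta^2$. So they depend only on $x_1$ and $x_2$. Putting $B=(x_1^2,x_1^2x_2^2)$, the equations read
$$\alpha\circ B=\alpha^2,\qquad\beta\circ B=\alpha^2\beta^2.$$
Notice that the only unit $\rho$ with $\rho\circ B=\rho^2$ is $\rho=1$. Indeed $\rho(0)=1$, and if $\rho-1$ had finite order $k$ then $\rho^2-1$ would have order $k$, while $\rho\circ B-1$ has order at least $2k$.

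Setting $x_1=0$ in the first equation we see that $\alpha=x_1\rho$. Here $\rho$ is a unit, because $\Theta$ is invertible, and $\rho\circ B=\rho^2$. Hence $\alpha=x_1$.

Setting $x_2=0$ in the second equation we get $\beta(x_1^2,0)=x_1^2\beta(x_1,0)^2$, and comparing orders gives $\beta(x_1,0)=0$. The same argument as for $\alpha$ now yields $\beta=x_2$.

Therefore $\Theta\circ F=F\circ\Theta=F$. By the injectivity of composition with $\omega$, the map $\Theta$ is the identity on $\mathbb C^3\times\{0\}$. ∎
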